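\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=27mm,right=27mm,top=27mm,bottom=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\widetilde\varphi}
\newcommand{\tY}{\widetilde Y}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
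\newcommand{\ev}{\operatorname{ev}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Aut}{\operatorname{Aut}}
\title{Weakly K\"ahler--Finsler Space Forms\\and the Failure of the Converse to Lempert's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that constant negative curvature in complex Finsler geometry does
not force the Kobayashi and Carath\'eodory metrics to agree. In every
dimension $n\ge2$ we give an explicit bounded strongly pseudoconvex domain,
with real-analytic boundary and diffeomorphic to the ball, whose Kobayashi
metric is a complete, smooth, strongly convex, weakly K\"ahler--Finsler
metric of constant radial curvature and holomorphic sectional curvature
$-4$. Any two of its points lie on a unique complex geodesic. Nevertheless,
the Carath\'eodory metric is strictly smaller on an open set, and some
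complex geodesics are not holomorphic retracts. Hence these space forms are
not uniformized by convex or strongly linearly convex domains. The ratio of
the two metrics can be as small as $O(1/\log n)$ while the Kobayashi metric
stays uniformly close to being Hermitian. The proof combines an existence
theorem that assumes no convexity with an a priori BMO estimate for
stationary discs.
\end{abstract}

\section{Introduction}

A complete simply connected K\"ahler manifold of holomorphic sectional
curvature $-4$ is the unit ball (\cite{KN}). Abate and Patrizio
\cite{AP,AP96,AP97} began the search for the corresponding theorem in complex
Finsler geometry. For a strongly pseudoconvex complex Finsler metric $F$, put
$G=F^2$, and denote by $\Omega$ the Chern--Finsler curvature and by $\chi$ the
horizontal radial field. The relevant condition is constant radial curvature,
\begin{equation}\label{eq:radial}
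\Omega(\chi,\bar\chi)\chi=-2G\chi ,
\end{equation}
which implies that the holomorphic sectional curvature is $-4$. Abate and
Patrizio showed that a complete weakly K\"ahler--Finsler metric satisfying
\eqref{eq:radial} is the Kobayashi metric. For K\"ahler--Finsler metrics the
classification is now finished. Li, Li and Qiu \cite{LLQ} proved that
\eqref{eq:radial} makes such a metric Hermitian. Ge and Zhou \cite{GZ} proved
that every K\"ahler--Finsler metric is Berwald, and classified the complete
simply connected ones of constant holomorphic sectional curvature.

The weakly K\"ahler--Finsler case is different, because it contains the
Kobayashi metrics $\kappa_D$ of smooth strongly convex and strongly linearly
convex domains. Lempert's theory of these domains
(\cite{L81,L82,L84,KW}) has two halves. The first concerns holomorphic discs
in $D$: it gives the complex geodesics, the smoothness of $\kappa_D$, and the
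Green function. The second concerns holomorphic functions on $D$: every
complex geodesic is a holomorphic retract, and so $\kappa_D$ equals the
Carath\'eodory metric $\gamma_D$. To our knowledge, Lempert's domains have
been the only source of smooth complete simply connected examples satisfying
\eqref{eq:radial}; compare \cite{Ge}. The natural uniformization statement
would therefore be a converse to Lempert's theorem: the curvature condition
should characterize these domains, or at least imply $\gamma_D=\kappa_D$. We
show that both statements are false.

We call a bounded strongly pseudoconvex domain $D\subset\C^n$, with
real-analytic boundary and diffeomorphic to the ball, a \emph{Kobayashi space
form} if the whole first half of Lempert's theory holds on it:
\begin{enumerate}
\item[(a)] $\kappa_D$ is a complete, smooth, strongly convex, weakly
K\"ahler--Finsler metric satisfying \eqref{eq:radial};
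\item[(b)] any two distinct points lie on a complex geodesic, and any nonzero
vector is tangent to one; this geodesic is unique up to reparametrization and
extends holomorphically across the unit circle;
\item[(c)] the Kobayashi distance $k_D$ equals the Lempert function, and
$\log\tanh k_D(x,\cdot)$ is the pluricomplex Green function with pole $x$ and
is smooth on $\overline D\setminus\{x\}$.
\end{enumerate}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a Kobayashi space form $D\subset\C^n$ such that
$\gamma_D<\kappa_D$ on a nonempty open subset of $T^{1,0}D$. It contains a
complex geodesic that is not a holomorphic retract of $D$.
\end{theorem}

The domains are explicit. For $\eps\ge0$ and $0<\delta\le1$, set
\begin{equation}\label{eq:domain}
\begin{gathered}
D_{\eps,\delta}=\bigl\{(z,w)\in\C^{n-1}\times\C:\ |z|^2+|w|^2e^{\eta(z)}<1\bigr\},\\
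\eta(z)=\eps\sum_{j=1}^{n-1}\re(z_j^2)\log\bigl(|z_j|^2+\delta\bigr),
\end{gathered}
\end{equation}
and let $e_n=(0,\dots,0,1)$. Subscripts on $G$ denote fiber derivatives.
Recall that $F$ is Hermitian exactly when $G_{ij}\equiv0$.

\begin{theorem}\label{thm:explicit}
There are absolute constants $\eps_0,C_0>0$ with $C_0\eps_0<1$ and the
following property. Let $n\ge2$, $0<\eps\le\eps_0$, $0<\delta\le1$, and
$D=D_{\eps,\delta}$.
\begin{enumerate}
\item[(i)] $D$ is a Kobayashi space form, and $G=\kappa_D^2$ satisfies
\[
|G_{ij}X^iX^j|\le C_0\eps\,G_{i\bar j}X^i\bar X^j\qquad(X\in\C^n)
\]
at every nonzero tangent vector.
\item[(ii)] $\kappa_D(0;e_n)=1$. If $\delta<e^{-11/\eps}$, then
$\gamma_D(0;e_n)<1$.
\item[(iii)] If $n\ge3$ and $\delta\le1/(2n)$, then
\[
\gamma_D(0;e_n)\le\frac{20}{\eps\log(n-1)}.
\]
\end{enumerate}
\end{theorem}

Thus no inequality $\kappa_D\le C\gamma_D$ with a universal constant can
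replace Lempert's equality, however close to Hermitian the metric is assumed
to be. We also obtain the failure of convex uniformization.

\begin{corollary}\label{cor:convex}
Let $D$ be as in Theorem~\ref{thm:main}. Let $\mathcal L$ be the class of
bounded domains, of any dimension, that are convex or are strongly linearly
convex with smooth boundary. No holomorphic map from $D$ to a member of
$\mathcal L$ preserves the Kobayashi metric. Moreover, $D$ is not an
increasing union of domains biholomorphic to members of $\mathcal L$.
\end{corollary}

We construct the metrics by an existence theorem in which convexity is
replaced by a condition on one stationary disc at a time. Roughly, a disc is
\emph{stable} if, along its boundary, the domain becomes strongly linearly
convex after a quadratic correction that depends holomorphically on the point
of the disc. Different discs may use unrelated corrections. The precise
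definitions are in Section~\ref{sec:discs}.

\begin{theorem}\label{thm:existence}
Let $(D_s)_{0\le s\le1}$ be a real-analytic family of strongly pseudoconvex
domains starting at the ball. In the space of stationary discs of the family,
let $\mathcal M$ be the connected component containing the linear discs of
the ball. If every disc in $\mathcal M$ is stable, then every $D_s$ is a
Kobayashi space form, and its complex geodesics are its discs in
$\mathcal M$. If all these discs are $\vartheta$-stable, then
$|G_{ij}X^iX^j|\le\vartheta\,G_{i\bar j}X^i\bar X^j$ for $G=\kappa_{D_s}^2$.
\end{theorem}

The examples exploit the difference between BMO and $L^\infty$. The
holomorphic Hessian of $\eta$ is essentially $\eps\log(|z_j|^2+\delta)$. We
prove that this function is small in BMO on the boundary of every disc in
$\mathcal M$, uniformly in $\delta$ and $n$. By Fefferman's theorem it can
then be corrected on each disc separately. A left inverse of the geodesic
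$\{z=0\}$ would have to correct it on the whole domain at once, and this is
impossible when $\delta$ is small.

The closest earlier result is Markovic's theorem \cite{Ma} that
$\gamma\ne\kappa$ on the Teichm\"uller spaces of closed surfaces of genus at
least two. These spaces have complex geodesics in all directions, but their
Kobayashi metrics are not smooth. Pang \cite{Pa} and Patrizio and Spiro
\cite{PS} proved that the Kobayashi metric of certain nonconvex domains is
smooth near a given point. These include nonconvex circular domains, where
$\gamma\ne\kappa$ at the center because the indicatrix there is not convex.
Pflug and Zwonek \cite{PZ} found strongly linearly convex domains that are
not biholomorphic to convex ones, but $\gamma=\kappa$ holds on them. The
continuity method, the Jacobi field computation and the H\"older estimates in
Section~3 are adapted from Lempert \cite{L81}. Approximation of a boundary
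Hessian by holomorphic functions is familiar from $H^\infty$ optimization
(\cite{HM}). The passage from discs to curvature identities follows
\cite{AP96} and \cite[Lemma~4.1]{LLQ}. The main new ingredients are the
domains \eqref{eq:domain} and the a priori estimate of Lemma~\ref{lem:bmo}.

Section~2 fixes the notation and defines stationary and stable discs.
Section~3 proves Theorem~\ref{thm:existence}. Section~4 shows that the domains
\eqref{eq:domain} are space forms. Section~5 estimates their Carath\'eodory
metrics and completes the proofs. Section~6 gives an example in which
Lempert's equality holds but is destroyed by arbitrarily small perturbations.

\section{Preliminaries and conventions}

\subsection{Complex Finsler metrics and invariant metrics}

We write $\D$ for the unit disc, $\T$ for the unit circle, and $\Sp$ for the
unit sphere of $\C^n$. The summation convention is used in Sections 2 and 3,
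and $\xi\cdot Y=\xi_iY^i$.

Let $F(x;v)$ be a complex Finsler metric on a domain in $\C^n$, smooth for
$v\ne0$, and let $G=F^2$. Indices before a semicolon denote derivatives in
$v$, and indices after it derivatives in $x$. Put $A_{ij}=G_{ij}$ and
$g_{i\bar j}=G_{i\bar j}$. Homogeneity gives
\begin{equation}\label{eq:euler}
G_iv^i=G,\qquad A_{ij}v^j=0,\qquad g_{i\bar j}v^i=G_{\bar j}.
\end{equation}
The metric is \emph{strongly convex} if the real Hessian of $G$ in $v$ is
positive definite, that is, if $|A(X,X)|<g(X,\bar X)$ for $X\ne0$. In that
case define the spray $S^i$ by $g_{i\bar a}S^i=G_{\bar a;j}v^j$. The
horizontal radial field is
$\chi=v^j\partial/\partial x^j-S^j\partial/\partial v^j$. By
\cite[(2.13) and (2.20)]{LLQ}, the metric is weakly K\"ahler--Finsler if and
only if
\begin{equation}\label{eq:weak}
v^jG_{k;j}-G_{;k}-A_{kj}S^j=0\qquad(k=1,\dots,n),
\end{equation}
and \eqref{eq:radial} is equivalent to
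\begin{equation}\label{eq:radial2}
\bar\chi(S^i)=2Gv^i\qquad(i=1,\dots,n).
\end{equation}

Invariant metrics are normalized by
$\kappa_\D(\zeta;\xi)=\gamma_\D(\zeta;\xi)=|\xi|/(1-|\zeta|^2)$. The Lempert
function $\ell_D(x,y)$ is the infimum of $\tanh^{-1}|\zeta|$ over holomorphic
maps $\psi:\D\to D$ with $\psi(0)=x$ and $\psi(\zeta)=y$. We have
$k_D\le\ell_D$, and $k_D$ is the length distance of $\kappa_D$ (\cite{Ro}). A
\emph{complex geodesic} is a holomorphic isometry $(\D,k_\D)\to(D,k_D)$.

\subsection{Stationary discs and stable discs}\label{sec:discs}

A \emph{real-analytic family starting at the ball} is a family
$D_s=\{x\in W:\rho_s(x)<0\}$, $0\le s\le1$, where $W\supset\overline{\B^n}$ is
open and $(s,x)\mapsto\rho_s(x)$ is real-analytic near $[0,1]\times W$. We
require that
\begin{enumerate}
\item[(1)] $\rho_0=|x|^2-1$, and the set
$\{(s,x)\in[0,1]\times W:\rho_s(x)\le0\}$ is compact;
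\item[(2)] $\rho_s$ is strictly plurisubharmonic at each point where
$\rho_s\le0$, and $d\rho_s\ne0$ where $\rho_s=0$.
\end{enumerate}
Each $\overline{D_s}$ is then diffeomorphic to the closed ball, and
$\mathcal D=\{(s,x):x\in D_s\}$ is connected. When $s$ is fixed we drop it
from the notation. Subscripts on $\rho$ denote derivatives, and
$\partial\rho=(\rho_1,\dots,\rho_n)$.

\begin{definition}
A \emph{stationary disc} of $D$ is a map $\varphi$, holomorphic near
$\overline\D$, with $\varphi(\D)\subset D$ and $\varphi(\T)\subset\partial D$,
for which there are a map $\tp$, holomorphic near $\overline\D$, and a
function $p>0$ on $\T$ such that
\begin{equation}\label{eq:stat}
\tp=\zeta p\,\partial\rho(\varphi)\quad\text{on }\T,\qquad
\tp\cdot\varphi'\equiv1 .
\end{equation}
\end{definition}

The disc determines $p$ and $\tp$. If $m\in\Aut(\D)$, then $\varphi\circ m$ is
stationary, with dual map $(\tp\circ m)/m'$. Let $\mathcal S$ be the space of
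pairs $(s,\varphi)$ with $\varphi$ stationary in $D_s$. We give it the
topology of uniform convergence of $(s,\varphi,\tp)$ on $\overline\D$. For
$\zeta\in\T$ put
\[
\Lambda_{s,\zeta}=\bigl\{(x,\zeta p\,\partial\rho_s(x)):x\in\partial D_s,\ p>0\bigr\}\subset\C^{2n}.
\]
Since the Levi form is nondegenerate, this is a totally real submanifold of
real dimension $2n$ (\cite{We}).

\begin{lemma}\label{lem:reflect}
Let $\Phi_k,\Phi:\overline\D\to\C^{2n}$ be continuous, and holomorphic in
$\D$. Suppose that $s_k\to s$, that $\Phi_k\to\Phi$ uniformly, and that
$\Phi_k(\zeta)\in\Lambda_{s_k,\zeta}$ and $\Phi(\zeta)\in\Lambda_{s,\zeta}$ for
$\zeta\in\T$. Then all these maps extend holomorphically to a fixed
neighborhood of $\overline\D$, and $\Phi_k\to\Phi$ uniformly there.
\end{lemma}
\begin{proof}
The union of the sets $\{\zeta\}\times\Lambda_{s,\zeta}$, $\zeta\in\T$, is a
real-analytic totally real submanifold of $\C^{2n+1}$ of dimension $2n+1$.
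Near each of its points it is the image of $\R^{2n+1}$ under a biholomorphism
depending continuously on $s$. For large $k$, the maps
$\zeta\mapsto(\zeta,\Phi_k(\zeta))$ send a fixed one-sided neighborhood of a
given point of $\T$ into one such chart. Apply the Schwarz reflection
principle in that chart.
\end{proof}

In particular, convergence in $\mathcal S$ is the same as $C^\infty$
convergence on $\overline\D$.

\begin{definition}
Let $0<\vartheta<1$. A stationary disc $\varphi$ is \emph{$\vartheta$-stable}
if there is a family $Q_\zeta$ of complex quadratic forms on $\C^n$,
continuous on $\overline\D$ and holomorphic in $\D$, such that
\begin{equation}\label{eq:stable}
\bigl|\zeta p\,\rho_{ij}(\varphi)Y^iY^j-Q_\zeta(Y)\bigr|
\le\vartheta\,p\,\rho_{i\bar j}(\varphi)Y^i\bar Y^j
\end{equation}
whenever $\zeta\in\T$ and $\tp(\zeta)\cdot Y=0$. It is \emph{stable} if it is
$\vartheta$-stable for some $\vartheta<1$.
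\end{definition}

For $Q=0$, this is strong linear convexity along $\varphi(\T)$.

\subsection{Three facts about functions on the circle}

Integrals over $\T$ are taken with respect to normalized arc length. Let
$\mathcal A$ be the disc algebra. For a continuous real function $h$ on $\T$,
set
\[
d(h)=\inf_{H\in\mathcal A}\|h-H\|_\infty,\qquad
\osc(h)=\inf_{c\in\R}\int|h-c| .
\]
First, there is an absolute constant $C_F$ such that
\begin{equation}\label{eq:fefferman}
d(h)\le C_F\sup_{m\in\Aut(\D)}\osc(h\circ m).
\end{equation}
Indeed, $d(h)$ is the norm of $h$ as a functional on $H^1_0$, the supremum is
equivalent to the BMO norm, and Fefferman's duality theorem applies; see
\cite[Chapters IV and VI]{Ga}.

Second, let $b$ be a measurable real function with $|b|\le1/5$. Let $h$ be
holomorphic in $\D$, with $\im h$ the Poisson integral of $b$ and
$\re h(0)=0$. Since $\re e^{\pm2h}\ge\cos(2/5)|e^{\pm2h}|$, the mean value
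property gives Zygmund's estimate
\begin{equation}\label{eq:zygmund}
e^{\pm h}\in H^2,\qquad\int e^{\pm2\re h}\le\frac1{\cos(2/5)} .
\end{equation}

Third, let $\mathcal P$ be the cone of nonnegative trigonometric polynomials
of degree at most one. Each $P\in\mathcal P$ has the form $|a+b\zeta|^2$.
Write $[P]=\int P$. If $P\not\equiv0$, then Jensen's formula gives
\begin{equation}\label{eq:trig}
P\le2[P],\qquad\int\log P\ge\log\frac{[P]}2,\qquad\text{and hence}\qquad
\osc(\log P)\le3\log2 .
\end{equation}

\section{Stable discs and the existence theorem}

Throughout this section we assume the hypotheses of
Theorem~\ref{thm:existence}. The component $\mathcal M$ is closed in
$\mathcal S$. It is invariant under reparametrization, because $\Aut(\D)$ is
connected.

\subsection{Jacobi fields}

A \emph{Jacobi field} along a stationary disc is a pair $(Y,\tY)$, holomorphic
in $\D$ and of class $C^1$ on $\overline\D$, that is tangent to
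$\Lambda_{s,\zeta}$ at $(\varphi,\tp)$ for each $\zeta\in\T$. This means that,
on $\T$,
\begin{equation}\label{eq:jacobi}
\re\bigl(\zeta^{-1}\tp\cdot Y\bigr)=0,\qquad
\tY_i=t\,\tp_i+\zeta p\bigl(\rho_{ij}Y^j+\rho_{i\bar j}\bar Y^j\bigr)
\end{equation}
for some real function $t$. The first equation gives
\begin{equation}\label{eq:killing}
\tp\cdot Y=a_0+ib\zeta-\bar a_0\zeta^2\qquad(a_0\in\C,\ b\in\R).
\end{equation}
We call the field \emph{normal} if $Y(0)=0$ and $b=0$. In that case
$\tp\cdot Y\equiv0$.

\begin{lemma}\label{lem:jacobi}
Let $\varphi$ be $\vartheta$-stable, and let $(Y,\tY)$ be a normal Jacobi field
with $Y\not\equiv0$. Then
\[
\Pi=\zeta^{-1}\bigl(\tY\cdot Y-Q_\zeta(Y)\bigr)
\]
is holomorphic in $\D$, where it satisfies $\re\Pi>0$ and
$|\arg\Pi|\le\arcsin\vartheta$. Moreover, $Y'(0)\ne0$, and $Y(\zeta)\ne0$ for
$0<|\zeta|\le1$.
\end{lemma}
\begin{proof}
Since $Y(0)=0$, we have $\Pi\in\mathcal A$ and $\Pi(0)=\tY(0)\cdot Y'(0)$. By
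\eqref{eq:jacobi} and $\tp\cdot Y\equiv0$, on $\T$ we have
\[
\Pi=p\,\rho_{i\bar j}Y^i\bar Y^j
+\zeta^{-1}\bigl(\zeta p\,\rho_{ij}Y^iY^j-Q_\zeta(Y)\bigr).
\]
By \eqref{eq:stable}, these values lie in the closed convex sector
$|\arg|\le\arcsin\vartheta$, and they have positive real part where $Y\ne0$.
The Poisson formula gives the first assertion. It follows that $Y'(0)\ne0$
and that $Y$ has no zero in $\D\setminus\{0\}$.

Suppose that $Y(\zeta_0)=0$ with $\zeta_0\in\T$. Then
$\tY(\zeta_0)=t_0\tp(\zeta_0)$ for some $t_0\in\R$, so
\[
\tY\cdot Y=(\tY-t_0\tp)\cdot Y=O(|\zeta-\zeta_0|^2).
\]
Hence $\Pi=O(|\zeta-\zeta_0|^2)$. This contradicts Harnack's inequality
$\re\Pi(r\zeta_0)\ge c(1-r)$.
\end{proof}

Define the evaluation map
\[
\ev:\mathcal M\to\mathcal D\times\Sp,\qquad
\ev(s,\varphi)=\Bigl(s,\varphi(0),\frac{\varphi'(0)}{|\varphi'(0)|}\Bigr).
\]
By a \emph{variation field} we mean the derivative $(Y,\tY)$ of a smooth path
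of stationary discs in a fixed domain. It is a Jacobi field.

\begin{lemma}\label{lem:local}
The space $\mathcal M$ is a smooth manifold, with boundary over $s=0,1$. The
maps $\varphi(\zeta)$ and $\tp(\zeta)$ are smooth on
$\mathcal M\times\overline\D$, and $\ev$ is a local diffeomorphism. At each
disc of $\mathcal M$, the map $(Y,\tY)\mapsto(Y(0),Y'(0))$ is an isomorphism
from the space of variation fields onto the real hyperplane
\begin{equation}\label{eq:hyperplane}
\re\bigl(\tp'(0)\cdot Y(0)+\tp(0)\cdot Y'(0)\bigr)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Fix $k\ge1$, and consider maps $\Phi:\overline\D\to\C^{2n}$ of class
$C^{k,1/2}$ that are holomorphic in $\D$. Near $(\varphi,\tp)$, the condition
$\Phi(\zeta)\in\Lambda_{s,\zeta}$, $\zeta\in\T$, is a smooth equation for
$(s,\Phi)$ in this Banach space. Its linearization in $\Phi$ is a linear
Riemann--Hilbert problem whose kernel consists of Jacobi fields. It is
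Fredholm of index $2n+2\kappa_0$, where $\kappa_0$ is the winding number of
the complex determinant of a continuous real frame of $T\Lambda_{s,\zeta}$
along the disc (\cite{Gl}, \cite[Theorem~C.1.10]{MS}).

Let $Y_1,\dots,Y_{n-1}$ be a continuous complex frame of $\ker\tp$ over $\T$.
A real frame of $T\Lambda_{s,\zeta}$ consists of $(0,\tp)$ and the vectors
\eqref{eq:jacobi} with $t=0$ and $Y=i\zeta\varphi'$, $Y_a$, $iY_a$. Subtracting
$i$ times the vector of $Y_a$ from that of $iY_a$ leaves
$(0,-2i\zeta p\,\rho_{i\bar j}\bar Y_a^j)$. Pairing the $n$ vectors with the
$n$ covectors, we find that the determinant is
\[
\pm\,i\zeta\,(-2i\zeta p)^{n-1}\det\bigl(\rho_{i\bar j}Y_b^i\bar Y_a^j\bigr).
\]
Thus $\kappa_0=n$, and the index is $4n$.

Consider the real linear map that sends a Jacobi field to
$(Y(0),\,Y'(0)\bmod\R\varphi'(0))$. Its target has dimension $4n-1$. Suppose
that $Y(0)=0$ and $Y'(0)=c\varphi'(0)$ with $c\in\R$. Then \eqref{eq:killing}
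gives $c=ib$, so $b=c=0$, and $Y\equiv0$ by Lemma~\ref{lem:jacobi}. Now
$\tY=t\tp$ on $\T$, and $t=\tY\cdot\varphi'$ is real on $\T$ and holomorphic,
hence constant. So the kernel of our map is $\R(0,\tp)$. The Jacobi fields
therefore form a space of dimension at most $4n$. Consequently the linearized
problem is surjective, and so is our map.

By the implicit function theorem, the nearby solutions form a manifold. They
extend holomorphically across $\T$ by Lemma~\ref{lem:reflect}, and their first
components map $\D$ into $D_s$ by the maximum principle. For each solution,
$\tp\cdot\varphi'$ is real on $\T$, hence constant. The normalization
$\tp\cdot\varphi'=1$ removes exactly the direction $(0,\tp)$. Thus
$\mathcal S$ is a manifold near $(s,\varphi)$, so it coincides there with
$\mathcal M$, and $\ev$ is a local diffeomorphism. Smoothness up to $\T$
follows because $k$ is arbitrary. Finally, \eqref{eq:hyperplane} holds by
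\eqref{eq:killing}, and both spaces in the last assertion have dimension
$4n-1$.
\end{proof}

\subsection{The discs through a point}

We call $(s,x)\in\mathcal D$ \emph{regular} if there is a continuous map
$\Sp\ni v\mapsto(s,\varphi_v)\in\mathcal M$ such that
\[
\ev(s,\varphi_v)=(s,x,v),\qquad
\varphi_{e^{it}v}(\zeta)=\varphi_v(e^{it}\zeta).
\]
Such a map is smooth by Lemma~\ref{lem:local}. The point $(0,0)$ is regular,
with $\varphi_v(\zeta)=\zeta v$.

\begin{proposition}\label{prop:green}
Let $(s,x)$ be regular and $D=D_s$. Every point of $\overline D$ lies on some
disc $\varphi_v(\overline\D)$. The pluricomplex Green function $u$ of $D$ with
pole $x$ is smooth on $\overline D\setminus\{x\}$, and
\begin{equation}\label{eq:du}
u(\varphi_v(\zeta))=\log|\zeta|,\qquad
2\,\partial u(\varphi_v(\zeta))=\frac{\tp_v(\zeta)}\zeta\qquad(0<|\zeta|\le1).
\end{equation}
Moreover, $\kappa_D(x;\varphi_v'(0))=1$ and $\tanh\ell_D(x,\cdot)=e^u$. The
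$\varphi_v$ are the only extremal discs centered at $x$, both for $\kappa_D$
and for $\ell_D$.
\end{proposition}
\begin{proof}
Define $\mu:\C^n\to[0,\infty)$ by $\mu(\zeta\varphi_v'(0))=|\zeta|$, and let
$I=\{\mu<1\}$. Define
\[
E:\overline I\to\overline D,\qquad E(\zeta\varphi_v'(0))=\varphi_v(\zeta).
\]
Both maps are well defined by equivariance, and they are smooth away from $0$.
Near $0$ the map $E$ is of class $C^1$, with $dE(0)=\mathrm{id}$.

At $r\varphi_v'(0)$, $0<r\le1$, use $(r,v)$ as coordinates. The differential
of $E$ takes the values $c\varphi_v'(r)+Y(r)$, where $c\in\R$ and $Y$ is a
variation field with $Y(0)=0$. If such a value is zero, pairing with
$\tp_v(r)$ gives $c+ibr=0$. Then $c=0$, the field is normal, and $Y\equiv0$ by
Lemma~\ref{lem:jacobi}. So $E$ is a local homeomorphism of compact manifolds
with boundary, preserving interior and boundary. It is therefore a covering.
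Since $\overline D$ is simply connected, $E$ is a homeomorphism.

Put $u=\log\mu\circ E^{-1}$. The first formula in \eqref{eq:du} is clear. At
$\varphi_v(\zeta)$, the real forms $du$ and $\re(\zeta^{-1}\tp_v\cdot{})$ both
equal $1$ on $\zeta\varphi_v'(\zeta)$. By \eqref{eq:killing}, both vanish on
$Y(\zeta)$ for every variation field with $Y(0)=0$. These vectors span the
tangent space, which proves the second formula.

Fix $0<|\zeta|<1$. The right side of that formula is holomorphic in $\zeta$,
so $\varphi_v'(\zeta)$ lies in the kernel of the Levi form of $u$.
Differentiating the formula along a normal variation field, we get
\[
\Pi(\zeta)=2u_{i\bar j}Y^i\bar Y^j+2u_{ij}Y^iY^j-\zeta^{-1}Q_\zeta(Y).
\]
The normal variation fields form a real space of dimension $2n-2$. By
Lemma~\ref{lem:jacobi}, their values at $\zeta$ fill $\ker\tp_v(\zeta)$. Add
the inequalities $\re\Pi(\zeta)>0$ for the values $Y$ and $iY$. The quadratic
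terms cancel, so the Levi form is positive definite on $\ker\tp_v(\zeta)$.
Hence $u$ is plurisubharmonic in $D$, and the kernel of its Levi form is
exactly $\C\varphi_v'(\zeta)$.

Let $\psi:\D\to D$ be holomorphic with $\psi(0)=x$. Since
$u(y)=\log\mu(y-x)+o(1)$ as $y\to x$, the function $u\circ\psi-\log|\zeta|$ is
subharmonic in $\D$, with value $\log\mu(\psi'(0))$ at $0$. By the maximum
principle it is nonpositive. The discs $\varphi_v$ give equality, so
$\kappa_D(x;\cdot)=\mu$ and $\tanh\ell_D(x,\cdot)=e^u$. The Green function lies
between $u$ and $\log\tanh\ell_D(x,\cdot)$, so it equals $u$.

If $\psi$ is extremal, then $u\circ\psi\equiv\log|\zeta|$. Thus $\psi'$ lies in
the kernel of the Levi form, and $\psi$ stays in a single disc. So
$\psi=\varphi_v\circ h$ with $h$ holomorphic and $|h(\zeta)|=|\zeta|$, and
$\psi$ is itself one of the discs $\varphi_v$.
\end{proof}

\begin{proposition}\label{prop:all}
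Every point of $\mathcal D$ is regular, and
$\ev:\mathcal M\to\mathcal D\times\Sp$ is a diffeomorphism.
\end{proposition}
\begin{proof}
Let $(s,x)$ be regular. The local diffeomorphism $\ev$ is injective on the
compact set $\{(s,\varphi_v):v\in\Sp\}$, hence on a rotation invariant
neighborhood of it. It commutes with rotations. Its inverse on that
neighborhood shows that all nearby points are regular, with families that vary
continuously.

Now let $(s_k,x_k)$ be regular points converging to $(s,x)\in\mathcal D$. Let
$\varphi$ be any disc of the family at $(s_k,x_k)$, and write
$\rho=\rho_{s_k}$. The constants below do not depend on $k$ or $\varphi$.

The domains contain balls $B(x_k,2r_0)$ of a fixed radius. Their Green
functions $u_k$ are negative, subharmonic, and at most $-\log2$ on
$B(x_k,r_0)$. The Hopf lemma gives $u_k\le c\rho$ on $D_{s_k}$, and we combine
this with \eqref{eq:du}. On the other hand, $\rho\circ\varphi$ is subharmonic,
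and by the Cauchy estimates it is at most $-c$ on a fixed disc about $0$.
Together these facts give
\begin{equation}\label{eq:hopf}
c(1-|\zeta|)\le-\rho(\varphi(\zeta))\le C(1-|\zeta|).
\end{equation}
On $\T$ we have
$1/p=\zeta\,\partial\rho\cdot\varphi'=\frac12\partial_r(\rho\circ\varphi)$.
Hence $c\le p\le C$, and $|\tp|\le C$ on $\overline\D$.

Next, $\Delta(\rho\circ\varphi)\ge c|\varphi'|^2$, and $|\varphi'|^2$ is
subharmonic. The Green--Jensen formula on the disc with center $\zeta$ and
radius $(1-|\zeta|)/2$ gives
\[
0\ge\rho(\varphi(\zeta))+c(1-|\zeta|)^2|\varphi'(\zeta)|^2 .
\]
By \eqref{eq:hopf}, $|\varphi'|\le C(1-|\zeta|)^{-1/2}$. So $\varphi$ is bounded
in $C^{1/2}(\overline\D)$.

Given $\zeta_0\in\T$, choose $j$ with
$|\partial\rho/\partial x^j|\ge c$ at $\varphi(\zeta_0)$. On an arc $J$ of fixed
length centered at $\zeta_0$, the argument of
$\tp_j=\zeta p\,\partial\rho/\partial x^j$ is bounded in $C^{1/2}$. By
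Privalov's theorem it equals $\im h$ on $J$, for a holomorphic function $h$
bounded in $C^{1/2}(\overline\D)$. The function $\tp_je^{-h}$ is bounded in
$\D$ and real on $J$. By reflection it is bounded in $C^1$ on the middle half
of $J$. It follows that $p$, and hence $\tp$, is bounded in $C^{1/2}$.

By the Arzel\`a--Ascoli theorem and Lemma~\ref{lem:reflect}, all these discs lie
in a compact subset of $\mathcal S$, hence of $\mathcal M$. On this subset the
inverse of the differential of $\ev$ is bounded. So the maps
$v\mapsto(s_k,\varphi_v)$ are equicontinuous, and a subsequence converges. The
limit shows that $(s,x)$ is regular.

Since $\mathcal D$ is connected, all its points are regular. The family at
each point is unique by Proposition~\ref{prop:green}. The families thus form a
continuous section of $\ev$. Its image is open and closed in the connected
manifold $\mathcal M$, so it is all of $\mathcal M$.
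\end{proof}

\subsection{The curvature of the Kobayashi metric}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Fix $D=D_s$ and put $G=\kappa_D^2$. By Propositions~\ref{prop:green} and
\ref{prop:all}, we have $\kappa_D(x;v)=1/|\varphi'(0)|$ for $v\in\Sp$, where
$(s,\varphi)=\ev^{-1}(s,x,v)$. Hence $G$ is smooth off the zero section. Since
$\mathcal M$ is invariant under reparametrization, each of its discs in $D$
satisfies
\[
G(\varphi(\zeta);\varphi'(\zeta))=a(\zeta):=(1-|\zeta|^2)^{-2}.
\]
Differentiating along a variation field gives
$\re(G_{;k}Y^k+G_kY'^k)=0$. A direct computation from \eqref{eq:killing} gives
$\re\,\partial_\zeta(a\,\tp\cdot Y)=0$. For fixed $\zeta$, these are two real
linear equations for $(Y(\zeta),Y'(\zeta))$. By Lemma~\ref{lem:local}, applied
after a reparametrization, those vectors fill a real hyperplane. The two
linear forms also agree at $(0,\varphi'(\zeta))$, where both equal $a$. So they
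are equal, and along the lifted disc $(\varphi,\varphi')$,
\begin{equation}\label{eq:first}
G_k=a\,\tp_k,\qquad G_{;k}=\partial_\zeta(a\,\tp_k).
\end{equation}

We first prove convexity. Let $\varphi$ be $\vartheta$-stable, let
$v=\varphi'(0)$, and let $X\ne0$ satisfy $G_kX^k=0$. By Lemma~\ref{lem:local},
$X=Y'(0)$ for a normal variation field. Differentiating
$G_k(x;\varphi'(0))=\tp_k(0)$ along it, we obtain
\[
\Pi(0)=\tY(0)\cdot X=A(X,X)+g(X,\bar X).
\]
Replace $X$ by $e^{it}X$. By Lemma~\ref{lem:jacobi}, the whole circle
$g(X,\bar X)+e^{2it}A(X,X)$ lies in the sector $|\arg|\le\arcsin\vartheta$ and
avoids $0$. Therefore $g(X,\bar X)>0$ and
$|A(X,X)|\le\vartheta g(X,\bar X)$. By \eqref{eq:euler}, adding $\lambda v$ to
$X$ leaves $A(X,X)$ unchanged and adds $|\lambda|^2G$ to $g(X,\bar X)$. So the
inequality holds for all $X$, and $\kappa_D$ is strongly convex.

Next, apply $\partial_\zeta$ to $G_{\bar k}=a\,\overline{\tp_k}$. This gives
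\[
G_{\bar k;j}\varphi'^j+g_{j\bar k}\varphi''^j
=\frac{a_\zeta}aG_{\bar k}=\frac{a_\zeta}a\,g_{j\bar k}\varphi'^j,
\]
so that along the lifted disc
\begin{equation}\label{eq:spray}
S^j=-\varphi''^j+\frac{2\bar\zeta}{1-|\zeta|^2}\,\varphi'^j .
\end{equation}
Applying $\partial_\zeta$ to the first identity in \eqref{eq:first} and using
the second, we get
\[
G_{k;j}\varphi'^j+A_{kj}\varphi''^j=G_{;k}.
\]
At $\zeta=0$ we have $S=-\varphi''$, so this is \eqref{eq:weak}. At the same
point, $\bar\chi$ is the derivative $\partial_{\bar\zeta}$ along the lifted
disc. Hence \eqref{eq:spray} gives $\bar\chi(S^j)=2\varphi'^j=2Gv^j$, which is
\eqref{eq:radial2}. Every unit vector has the form $\varphi'(0)$, so both
identities hold everywhere by homogeneity.

Finally, fix $x\in D$ and let $f=\tanh^{-1}e^u=\ell_D(x,\cdot)$. At
$\varphi_v(\zeta)$, $\zeta\ne0$, formulas \eqref{eq:du} and \eqref{eq:first} give
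\[
|df(X)|\le a^{1/2}|\tp_v\cdot X|=a^{-1/2}|G_kX^k|\le\kappa_D(X),
\]
where the last step uses the convexity of $\kappa_D$. Hence
$\ell_D(x,\cdot)\le k_D(x,\cdot)$, and so $k_D=\ell_D$. The metric is complete
because $u$ vanishes on $\partial D$. A disc in $\mathcal M$ can be centered at
any of its points, so it is a complex geodesic. Conversely, every complex
geodesic is extremal. The remaining statements in (b) and (c) now follow from
Proposition~\ref{prop:green}.
\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}\,(i)}

Let $0\le\eps\le1/50$ and $0<\delta\le1$. From now on, sums are written out.
Put
\[
\rho=|z|^2+U-1,\qquad U=|w|^2e^{\eta},\qquad L_j=\log(|z_j|^2+\delta).
\]
Then $0\le U\le1$ on $\{\rho\le0\}$. The mixed derivatives of $\eta$ in
different variables vanish. We have $|\partial L_j/\partial z_j|\le|z_j|^{-1}$,
and the second derivatives of $L_j$ with respect to $z_j,\bar z_j$ are at most
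$|z_j|^{-2}$ in modulus. Hence
\begin{equation}\label{eq:eta}
|\eta_j-\eps z_jL_j|\le\eps|z_j|,\qquad
|\eta_{jj}-\eps L_j|\le3\eps,\qquad
|\eta_{j\bar j}|\le3\eps .
\end{equation}
For $Y=(\xi,\omega)\in\C^{n-1}\times\C$, write $y=\sum_j\eta_j\xi_j$. The
holomorphic Hessian and the Levi form of $\rho$ are
\begin{align}
\operatorname{Hess}\rho(Y)&=U\Bigl(\sum_j\eta_{jj}\xi_j^2+y^2\Bigr)
+2\bar we^\eta\omega y,\label{eq:hess}\\
\operatorname{Lev}\rho(Y)&=|\xi|^2+U\sum_j\eta_{j\bar j}|\xi_j|^2
+e^\eta|\omega+wy|^2 .\label{eq:levi}
\end{align}
In particular, on $\{\rho\le0\}$,
\begin{equation}\label{eq:levi2}
\operatorname{Lev}\rho(Y)\ge\tfrac9{10}\bigl(|\xi|^2+e^\eta|\omega+wy|^2\bigr).
\end{equation}
Also $d\rho\ne0$ on $\{\rho=0\}$, since $\rho_w\ne0$ if $w\ne0$, and
$\partial_z\rho=\bar z\ne0$ if $w=0$. Thus $(D_{s\eps,\delta})_{0\le s\le1}$ is a
real-analytic family starting at the ball.

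Let $\varphi$ be a stationary disc of $D_{\eps,\delta}$. We write
$\varphi=(z_1,\dots,z_{n-1},w)$ and $\tp=(\alpha_1,\dots,\alpha_{n-1},\beta)$,
and regard $z_j$, $w$, $U$, $L_j$ and the derivatives of $\eta$ as functions of
$\zeta$. On $\T$, equation \eqref{eq:stat} reads
\begin{equation}\label{eq:stat2}
\alpha_j=\zeta p\,(\bar z_j+U\eta_j),\qquad
\beta=\zeta p\,\bar we^\eta,\qquad\text{so that}\qquad \beta w=\zeta pU .
\end{equation}
Define
\[
\nu(\varphi)=\max_j d(L_j),\qquad\tau=\eps\bigl(\nu(\varphi)+4\bigr).
\]
These numbers are unchanged by reparametrization. Choose $H_j\in\mathcal A$
with $|L_j-H_j|\le\nu(\varphi)+1$ on $\T$. By \eqref{eq:eta},
\begin{equation}\label{eq:H}
|\eta_j-\eps H_jz_j|\le\tau|z_j|,\qquad|\eta_{jj}-\eps H_j|\le\tau
\qquad\text{on }\T .
\end{equation}
The next lemma says that a weak bound for $\nu$ implies an absolute one.

\begin{lemma}\label{lem:bmo}
If $\tau\le1/10$, then $\nu(\varphi)\le7C_F$.
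\end{lemma}
\begin{proof}
We first factor the functions $p|z_j|^2$. The function
\[
\Psi_j=z_j\bigl(\alpha_j-\eps H_j\,\beta w\,z_j\bigr)
\]
belongs to $\mathcal A$. By \eqref{eq:stat2} and \eqref{eq:H}, on $\T$ we have
\[
\zeta^{-1}\Psi_j=p|z_j|^2+pUz_j(\eta_j-\eps H_jz_j)=p|z_j|^2(1+r_j),
\qquad|r_j|\le\tfrac1{10},
\]
where we put $r_j=0$ at the zeros of $z_j$. Let $h_j$ be the function in
\eqref{eq:zygmund} associated with $b=\arg(1+r_j)$. Then
$\Psi_je^{-h_j}\in H^2$, and $P_j=\zeta^{-1}\Psi_je^{-h_j}$ is nonnegative almost
everywhere on $\T$. Its Fourier coefficients vanish in degrees below $-1$, and
by reality also in degrees above $1$. Thus $P_j\in\mathcal P$, and
\[
p|z_j|^2=P_je^{\sigma_j},\qquad\sigma_j=\re h_j-\log|1+r_j| .
\]
By \eqref{eq:zygmund}, $\int e^{\pm2\sigma_j}\le(10/9)^2/\cos(2/5)<2$. The
Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{eq:sigma}
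\int e^{|\sigma_j|}\le2,\qquad\int|\sigma_j|\le\log2 .
\end{equation}
Likewise $P_0:=pU=\zeta^{-1}\beta w$ belongs to $\mathcal P$. Put $\sigma_0=0$.

Next we estimate $p$. Since $U+|z|^2=1$ on $\T$, we have
\[
p=\sum_{j=0}^{n-1}P_je^{\sigma_j}.
\]
Set $P=\sum_jP_j$, a nonzero element of $\mathcal P$, and
$R=\sum_jP_je^{|\sigma_j|}$. Clearly $p/P\le R/P$. By the convexity of
$t\mapsto1/t$, also
\[
\frac Pp\le\sum_j\frac{P_j}Pe^{-\sigma_j}\le\frac RP .
\]
By \eqref{eq:trig} and \eqref{eq:sigma}, $\int R\le4[P]$. Therefore
\begin{equation}\label{eq:logp}
\int\Bigl|\log\frac pP\Bigr|\le\int\log R-\int\log P
\le\log(4[P])-\log\frac{[P]}2=3\log2 .
\end{equation}

Finally, $|z_j|^2=(P_j/P)\exp(\sigma_j-\log(p/P))$. For $c\ge0$ and $t\in\R$ we
have $|\log(ce^t+\delta)-\log(c+\delta)|\le|t|$. Hence
\[
\bigl|L_j-\log(P_j+\delta P)+\log P\bigr|\le|\sigma_j|+\Bigl|\log\frac pP\Bigr| .
\]
Both $P_j+\delta P$ and $P$ are nonzero elements of $\mathcal P$. By
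\eqref{eq:trig}, \eqref{eq:sigma} and \eqref{eq:logp},
\[
\osc(L_j)\le6\log2+\log2+3\log2<7 .
\]
For every $m\in\Aut(\D)$, the disc $\varphi\circ m$ is stationary and has the
same $\tau$. So $\osc(L_j\circ m)\le7$, and \eqref{eq:fefferman} gives
$d(L_j)\le7C_F$.
\end{proof}

\begin{lemma}\label{lem:stable}
If $\tau\le1/10$, then $\varphi$ satisfies \eqref{eq:stable} with
$\vartheta=4\tau$.
\end{lemma}
\begin{proof}
For $Y=(\xi,\omega)$, put $y_0=\eps\sum_jH_jz_j\xi_j$ and
\[
Q_\zeta(Y)=\beta w\Bigl(\eps\sum_jH_j\xi_j^2+y_0^2\Bigr)+2\beta\omega y_0 .
\]
The coefficients of $Q$ belong to $\mathcal A$. On $\T$, let $y_1=y-y_0$. By
\eqref{eq:H}, $|y_1|\le\tau|z||\xi|\le\tau|\xi|$. Since
$y^2-y_0^2=2yy_1-y_1^2$, equations \eqref{eq:hess} and \eqref{eq:stat2} give
\[
\zeta p\operatorname{Hess}\rho(Y)-Q_\zeta(Y)
=\beta w\sum_j(\eta_{jj}-\eps H_j)\xi_j^2+2\beta y_1(\omega+wy)-\beta w\,y_1^2 .
\]
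We have $|\beta w|\le p$ and $|\beta|\le pe^{\eta/2}$. So the modulus of the
right side is at most
\[
p\bigl(\tau|\xi|^2+2\tau|\xi|\,e^{\eta/2}|\omega+wy|+\tau^2|\xi|^2\bigr)
\le3\tau p\bigl(|\xi|^2+e^\eta|\omega+wy|^2\bigr).
\]
By \eqref{eq:levi2}, this is at most $4\tau p\operatorname{Lev}\rho(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}\,\textup{(i)}]
Put
\[
\nu_0=7C_F,\qquad\eps_0=\frac1{10(\nu_0+5)},\qquad C_0=4(\nu_0+4).
\]
Then $\eps_0\le1/50$ and $C_0\eps_0<1$. Fix $0<\eps\le\eps_0$ and $\delta$, and
consider the family $D_s=D_{s\eps,\delta}$. The function $\nu$ is continuous on
$\mathcal S$, because $\delta>0$ and $d$ is Lipschitz for the supremum norm. If
$\nu(\varphi)\le\nu_0+1$, then $s\eps(\nu(\varphi)+4)\le1/10$, and
Lemma~\ref{lem:bmo} gives $\nu(\varphi)\le\nu_0$. So $\nu$ takes no value in
$(\nu_0,\nu_0+1]$. It vanishes at the linear disc $\zeta e_n$ of the ball. Hence
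$\nu\le\nu_0$ on the connected set $\mathcal M$.

By Lemma~\ref{lem:stable}, every disc in $\mathcal M$ is $C_0\eps$-stable. The
assertion follows from Theorem~\ref{thm:existence}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and the Carath\'eodory estimates}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}\,\textup{(ii), (iii)}]
Put $N=n-1$. The disc $\varphi_0(\zeta)=\zeta e_n$ is stationary in every
$D_{s\eps,\delta}$, with $p=1$ and $\tp_0=e_n$. So it belongs to $\mathcal M$. It
is therefore a complex geodesic of $D$, and $\kappa_D(0;e_n)=1$.

Let $\gamma=\gamma_D(0;e_n)\le1$. By Montel's theorem there is a holomorphic
function $q:D\to\D$ with $q(0)=0$ and $\partial_wq(0)=\gamma$. Put
$f(z)=\partial_wq(z,0)$ for $z\in\B^N$. The Cauchy inequality on the fiber over
$z$ gives
\begin{equation}\label{eq:f}
|f(z)|^2\le\frac{e^{\eta(z)}}{1-|z|^2}.
\end{equation}
The right side is invariant under permutations and sign changes of the
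coordinates. Averaging $f$ over this finite group preserves \eqref{eq:f} and
the value $f(0)$. We may thus assume that
\[
f(z)=\gamma+b\sum_{j=1}^Nz_j^2+O(|z|^4).
\]
On the circle $z=(\lambda,0,\dots,0)$, $|\lambda|=1/2$, we have
$|\eta|\le\eps\le1/50$, and hence $|f|\le5/4$. The Cauchy inequality gives
\begin{equation}\label{eq:b}
|b|\le5 .
\end{equation}

Suppose that $\gamma=1$. Expanding \eqref{eq:f} at $z=(\lambda,0,\dots,0)$ as
$\lambda\to0$, we obtain
\[
2\re(b\lambda^2)\le|\lambda|^2+\eps\log\delta\,\re(\lambda^2)+O(|\lambda|^4).
\]
Therefore $|2b-\eps\log\delta|\le1$, and \eqref{eq:b} gives
$\eps\log(1/\delta)\le11$. This proves (ii).

For (iii), restrict to the line $z(\lambda)=\lambda N^{-1/2}(1,\dots,1)$. For
$|\lambda|=1/2$ we have
\[
\eta(z(\lambda))=-2M\re(\lambda^2),\qquad
M=-\frac\eps2\log\Bigl(\frac1{4N}+\delta\Bigr)\ge\frac\eps2\log N .
\]
By \eqref{eq:f}, the holomorphic function
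\[
e^{M\lambda^2}f(z(\lambda))=\gamma+(b+M\gamma)\lambda^2+\cdots
\]
has modulus at most $\sqrt{4/3}<5/4$ on this circle. Hence $|b+M\gamma|\le5$.
Together with \eqref{eq:b}, this gives $M\gamma\le10$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D=D_{\eps,\delta}$ with $0<\eps\le\eps_0$ and $0<\delta<e^{-11/\eps}$. By
Theorem~\ref{thm:explicit}, $D$ is a Kobayashi space form and
$\gamma_D(0;e_n)<\kappa_D(0;e_n)$. Both metrics are continuous, so the strict
inequality holds on an open set. If $\varphi_0(\D)$ were a holomorphic retract,
then the last coordinate of the retraction would be a map $q:D\to\D$ with
$q(0,w)=w$. This would give $\gamma_D(0;e_n)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Every $D'\in\mathcal L$ satisfies $\gamma_{D'}=\kappa_{D'}$
(\cite{L81,L82,L84,KW}). If a holomorphic map $\Phi:D\to D'$ preserved the
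Kobayashi metric, we would have
\[
\kappa_D=\Phi^*\kappa_{D'}=\Phi^*\gamma_{D'}\le\gamma_D ,
\]
contrary to Theorem~\ref{thm:main}. Suppose next that $D$ is an increasing
union of domains $D^k$ with $\gamma_{D^k}=\kappa_{D^k}$. Montel's theorem gives
$\gamma_D=\lim\gamma_{D^k}=\lim\kappa_{D^k}\ge\kappa_D$, which is again a
contradiction.
\end{proof}

\section{An example where Lempert's equality is unstable}

On a smooth strongly convex domain, the equality $\gamma=\kappa$ survives every
small $C^2$ perturbation. The next example shows that this stability is not a
consequence of the geometry of the metric.

\begin{proposition}
For every $n\ge2$ there are a real-analytic family $(D_s)$ of Kobayashi space
forms in $\C^n$ and parameters $s_k\to s_*$ such that $\gamma=\kappa$ on
$D_{s_*}$, while $\gamma\ne\kappa$ on every $D_{s_k}$.
\end{proposition}
\begin{proof}
Let $D_s=D_{s\eps,\delta}$, with $\eps$ and $\delta$ as in the proof of
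Theorem~\ref{thm:main}. Let $Z$ be the set of $s\in[0,1]$ for which
$\gamma_{D_s}=\kappa_{D_s}$. By Proposition~\ref{prop:all}, $\kappa_{D_s}$ is
continuous in $s$. By Montel's theorem, $\gamma_{D_s}$ is upper semicontinuous
in $s$. Since $\gamma\le\kappa$, the set $Z$ is closed. It contains $0$ but not
$1$. So $s_*=\inf([0,1]\setminus Z)$ belongs to $Z$ and is a limit of points
outside $Z$.
\end{proof}

\begin{remark}
The domains of Theorem~\ref{thm:main} are simply connected and are not
biholomorphic to the ball. By \cite[Theorem~1.4]{LLQ}, their Kobayashi metrics
are not K\"ahler--Finsler. By Corollary~\ref{cor:convex} and Edigarian's
exhaustion theorem \cite{Ed}, they are also not biholomorphic to any bounded
$\C$-convex domain with $C^{1,\alpha}$ boundary, $\alpha>1/2$.
\end{remark}

\begin{remark}
Our examples are bounded domains, and the ratio $\gamma/\kappa$ is shown to
tend to zero only as the dimension grows. We do not know whether this ratio has
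a positive lower bound on the Kobayashi space forms of a fixed dimension. Nor do
we know whether every complete simply connected weakly K\"ahler--Finsler
manifold satisfying \eqref{eq:radial} is biholomorphic to a bounded domain.
\end{remark}

\end{document}
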